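% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=1200
\NoBlackBoxes
\def\p{\partial}
\def\D{\Delta}
\def\n{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\cC{{\Cal C}}
\def\cL{{\Cal L}_+}
\def\cW{{\Cal W}_+}

\topmatter
\title One identity for expander entropy and reduced volume\endtitle
\abstract
Feldman, Ilmanen and Ni showed that the expander entropy $\cW$ increases and the forward reduced volume $\theta_+$ decreases along a compact Ricci flow. We derive both theorems, in their pointwise forms, from one short identity, valid for every smooth function on space-time. The entropy formula follows by substitution. The inequalities for the reduced distance follow by applying the identity to the action of an explicit family of paths. No second variation formula, Jacobi field, cut locus or optimal transport is needed.
\endabstract
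\endtopmatter

\document

Expanding solitons are detected by two monotone quantities, which Feldman, Ilmanen and Ni \cite{FIN} constructed on the pattern of Perelman's work on shrinkers \cite{P}. Their proofs of the two monotonicities are unrelated. The entropy formula comes from a computation with the conjugate heat equation. The reduced volume requires the second variation of a length functional, in which Hamilton's matrix Harnack expression appears, is traced, and finally cancels.

In this note we obtain both from one application of the heat operator to a first order expression $H(w)$. In \S1 we prove this identity (Lemma 1.3) and read off the entropy formula and its pointwise version \cite{FIN, Theorems 1.1, 1.2}. In \S2 we use it to prove the theorem on the reduced distance and volume \cite{FIN, Theorem 2.2}. The inputs are three textbook evolution equations, the existence and first variation of minimizers, and linear parabolic theory.

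The closest earlier work is that of Flaim and Hupp \cite{FH}. For solutions of the forward heat equation, Lemma 1.3 is the equality behind their Bochner inequality, which they give for both shrinkers and expanders; they attribute the steady case to \cite{C+, Lemma 6.88}. From it they deduce gradient estimates and then, by duality, the monotonicity of Perelman's entropies. They also prove entropy convexity for optimal transport without Jacobi fields, and they suggest that a formal identity should link their formula with Perelman's. Here we keep the terms in $\square w=(\p_t-\D)w$. This supplies such a link, because in the right variable {\it $\square w$ is itself the entropy density}. The second step, which I have not found elsewhere, is the use of the same identity on a barrier in Proposition 2.2.

There are other routes. The entropy formula follows from Perelman's gradient formula by a change of gauge and completion of a square \cite{P, \S1; C+, Chapter 5}, or from the second derivative of the Nash entropy \cite{GPT}. The reduced volume can be treated by second variation \cite{M} or by optimal transport \cite{T, L}. For the entropy alone the known proofs are already short, and the saving is modest: we need no gauge change, variation of a functional or duality argument, and we get the pointwise formula at once. The larger saving is for the reduced volume, which now needs no curvature computation of its own.

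\bigskip
\subheading{\S1 Entropy formula and Harnack identity}

\bigskip
Let $g(t)$ be a Ricci flow, $\p_tg=-2Rc$, on an $n$-manifold $M$. Write
$$
\square:=\p_t-\D,\qquad \cC:=\p_t+\D-R,
$$
so that $\cC u=0$ is the conjugate heat equation. Fix a time $T$. For $t>T$ and $u>0$ define $f$ by $u=(4\pi(t-T))^{-n/2}e^{-f}$. When $M$ is closed and $\int_Mu\,dv=1$, the {\it expander entropy} is
$$
\cW:=\int_M\left[(t-T)(|\n f|^2+R)-f+n\right]u\,dv.
$$

\proclaim{Theorem 1.1 (Feldman--Ilmanen--Ni)}
If $M$ is closed and $u$ is a positive solution of $\cC u=0$ of unit mass, then for $t>T$
$$
\frac{d\cW}{dt}=\int_M2(t-T)\left|Rc+\n^2f+\frac{g}{2(t-T)}\right|^2u\,dv.
$$
\endproclaim

Thus $\cW$ is nondecreasing, and its derivative is zero exactly when $(g,f)$ satisfies the equation of an expander born at time $T$. The pointwise version needs no compactness.

\proclaim{Theorem 1.2 (Feldman--Ilmanen--Ni)}
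Let $u>0$ solve $\cC u=0$, and put
$$
v_+:=\left[(t-T)(2\D f-|\n f|^2+R)-f+n\right]u.
$$
Then for $t>T$
$$
\cC v_+=2(t-T)\left|Rc+\n^2f+\frac{g}{2(t-T)}\right|^2u.
$$
\endproclaim

Translate time so that $T=0$. To any smooth function $w$ on space-time associate
$$
\gathered
H:=2tw_t+|\n w|^2-w-t^2R-\frac{nt}2,\\
b:=\square w,\qquad E:=tRc+\frac g2-\n^2w.
\endgathered
$$
As we shall see in \S2, $H=0$ is the Hamilton--Jacobi equation of the reduced distance.

\proclaim{Lemma 1.3}
For every smooth $w$,
$$
\square H=2tb_t+2\la\n w,\n b\ra+b-2|E|^2.\tag1.1
$$
\endproclaim

\demo{Proof}
We use three standard formulas for the Ricci flow:
$$
\gather
\square R=2|Rc|^2,\qquad \p_t\D w=\D w_t+2\la Rc,\n^2w\ra,\\
\square|\n w|^2=2\la\n w,\n\square w\ra-2|\n^2w|^2.
\endgather
$$
The first is from \cite{H}. The second holds because $g^{ij}\p_t\Gamma^k_{ij}=0$ by the contracted Bianchi identity. The third is Bochner's formula, whose Ricci term cancels against $\p_tg^{ij}$. Since $w_t=b+\D w$, they give
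$$
\align
\square(2tw_t)&=2tb_t+2b+2\D w+4t\la Rc,\n^2w\ra,\\
\square|\n w|^2&=2\la\n w,\n b\ra-2|\n^2w|^2,\\
\square\left(-w-t^2R-\tfrac{nt}2\right)&=-b-2tR-2t^2|Rc|^2-\tfrac n2.
\endalign
$$
Add these. The six terms not involving $b$ are the expansion of $-2|E|^2$.
\qed\enddemo

To pass to the conjugate heat operator, relate $u$ and $w$ by
$$
u=(4\pi et)^{-n/2}e^{w/t},\qquad\text{that is,}\qquad w=t\left(\frac n2-f\right).\tag1.2
$$
The chain rule gives, for any $w$,
$$
t^2\,\frac{\cC u}{u}=tw_t-w-\frac{nt}2+t\D w+|\n w|^2-t^2R=H-tb.\tag1.3
$$

\demo{Proof of Theorem 1.2}
By (1.3) we have $H=tb$. Putting $w_t=b+\D w$ in the definition of $H$, this reads
$$
tb=-2t\D w-|\n w|^2+t^2R+w+\frac{nt}2,
$$
which by (1.2) says that $v_+=bu$. Now substitute $H=tb$ in (1.1). The left side becomes $b+tb_t-t\D b$, so
$$
2|E|^2=t(b_t+\D b)+2\la\n w,\n b\ra=\frac tu\,\cC(bu),
$$
where the last step uses $\cC u=0$ and $t\n u=u\n w$. Since $E=t(Rc+\n^2f+g/2t)$, this is the assertion.
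\qed\enddemo

\demo{Proof of Theorem 1.1}
Because $(\D f-|\n f|^2)u=-\D u$, we have $\cW=\int_Mv_+\,dv$. Because $\p_t\,dv=-R\,dv$, its derivative is $\int_M\cC v_+\,dv$. Apply Theorem 1.2.
\qed\enddemo

\demo{Remark}
The sign of $t$ played no role. For $t<0$, with $|t|$ in the normalizing factor of $u$, the same lines prove Perelman's identity \cite{P, Proposition 9.1}.
\enddemo

\bigskip
\subheading{\S2 Barriers for the forward reduced distance}

\bigskip
Let $g(t)$ be a smooth Ricci flow on $M\times[0,t^*]$, with $M$ connected, and fix $x_0\in M$. For a path $\gamma:[0,t]\to M$ starting at $x_0$, set
$$
\cL(\gamma):=\int_0^t\sqrt\eta\,(R+|\gamma'|^2)\,d\eta
=\int_0^{\sqrt t}\left(\frac12|\gamma_s|^2+2s^2R\right)ds,
$$
where $s=\sqrt\eta$ and the metric is $g(\eta)$. Let $L_+(y,t)$ be the infimum over paths ending at $y$, and put
$$
\ell_+:=\frac{L_+}{2\sqrt t},\qquad \bar L_+:=4t\ell_+,\qquad
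\hat u:=\frac{e^{\ell_+}}{(4\pi t)^{n/2}},\qquad \theta_+(t):=\int_M\hat u\,dv.
$$

In the variable $s$ the Lagrangian is smooth up to $s=0$, and its velocity term is a positive definite quadratic form. We may therefore use the following facts from the classical calculus of variations \cite{BGH; M, \S4}.

\roster
\item"(a)" A minimizer is smooth in $s$ on the closed interval, and its initial segments are minimizers. For a variation field $Y$ with $Y(0)=0$, the first variation at a minimizer is the boundary term $\la\gamma_s,Y\ra=2\sqrt t\,\la\gamma',Y\ra$ at the final time.
\item"(b)" If $M$ is closed, or the flow is complete with bounded curvature, then minimizers exist and $L_+$ is lower semicontinuous for $t>0$.
\endroster

\noindent
Both parts of (b) come from the direct method. After $s$ is rescaled to $[0,1]$, paths of bounded action subconverge uniformly and weakly in $H^1$, and the action is lower semicontinuous jointly in the path and in $t$. For general $M$ we assume only that minimizers exist, as the definition in \cite{FIN} presupposes.

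Since $L_+$ need not be smooth, differential inequalities are understood in Calabi's barrier sense \cite{Ca}. An {\it upper barrier} at a point is a smooth function, defined nearby in $M\times(0,t^*]$, which lies above the given function and agrees with it at that point. We require at each point an upper barrier which satisfies the inequality there.

\proclaim{Theorem 2.1 (Feldman--Ilmanen--Ni)}
On $M\times(0,t^*]$,
$$
\cC\hat u\le0,\qquad \square(\bar L_++2nt)\ge0.
$$
If $M$ is closed, then $\theta_+$ is nonincreasing.
\endproclaim

The function that corresponds to $\hat u$ under (1.2) is
$$
w_+:=t\ell_++\frac{nt}2=\frac14(\bar L_++2nt).
$$
We find barriers for it which turn both inequalities into equalities.

\proclaim{Proposition 2.2}
At each point $(y,t_0)$ with $t_0>0$, the function $w_+$ has an upper barrier $w$ for which $H=b=0$ at $(y,t_0)$.
\endproclaim

\demo{Proof}
Let $\gamma$ be a minimizer ending at $(y,t_0)$. If $t_0<t^*$, continue it smoothly for a short time in any way. Choose isomorphisms $A(t):\Bbb R^n\to T_{\gamma(t)}M$ solving $\n_{\gamma'}A=Rc\circ A$, with the connection of $g(t)$. In the variable $s=\sqrt t$ this is the linear equation $\n_{\gamma_s}A=2s\,Rc\circ A$, so $A$ is smooth up to $s=0$. Using the exponential map of $g(0)$, define charts and paths by
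$$
\Phi_t(z):=\exp_{\gamma(t)}(A(t)z),\qquad \gamma_a(t):=\Phi_t(\sqrt t\,a),
$$
for small $z,a\in\Bbb R^n$. The paths $\gamma_a$ all start at $x_0$, and for $t>0$ their graphs foliate a neighborhood of the graph of $\gamma$. On this neighborhood define a smooth vector field $X$ and a smooth function $w$ by
$$
X(\gamma_a(t),t):=\gamma_a'(t),\qquad
w(\gamma_a(t),t):=\frac{\sqrt t}2\,\cL(\gamma_a|_{[0,t]})+\frac{nt}2.
$$
Then $w\ge w_+$, with equality at $(y,t_0)$. Differentiating $w$ along $\gamma_a$ gives
$$
2t(w_t+\la X,\n w\ra)=w+\frac{nt}2+t^2(R+|X|^2),
$$
which is to say that, throughout the neighborhood,
$$
H=|\n w-tX|^2.\tag2.1
$$

Now restrict to the points $(\gamma(t),t)$ with $0<t\le t_0$. The variation fields of the family are $Y=\sqrt t\,A(t)\xi$, $\xi\in\Bbb R^n$, and they fill out the tangent space. Fact (a) and the equation for $A$ give respectively
$$
\n w=tX,\qquad \n_YX=\n_XY=Rc(Y)+\frac Y{2t}.
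$$
So along $\gamma$ the field $\n w-tX$ vanishes and has covariant derivative $-E$. By (2.1),
$$
H=0,\qquad \square H=-2|E|^2\qquad\text{along }\gamma.
$$
Compare this with (1.1). The terms $-2|E|^2$ cancel, leaving
$$
2t(b_t+\la X,\n b\ra)+b=0.
$$
Hence $\sqrt t\;b(\gamma(t),t)$ is constant.

To see that the constant is zero, we check that $b$ stays bounded along $\gamma$ as $t\to0$. The action of $\gamma_a|_{[0,s^2]}$ is smooth in $(s,a)$ and vanishes at $s=0$. So in the chart $\Phi_t$ we have $w=tW(\sqrt t,z/\sqrt t)$, with $W(s,a)$ smooth up to $s=0$. The first two $z$-derivatives of $w$ at $z=0$ are therefore bounded. So are the coefficients of $\D$ in these charts, and hence so is $\D w$. Finally, along $\gamma$ the equation $H=0$ reads
$$
2w_t=W+\frac n2+tR-\frac14|\gamma_s|^2,
$$
which is bounded as well.
\qed\enddemo

\demo{Proof of Theorem 2.1}
With $w$ as in the Proposition, $4w$ is an upper barrier for $\bar L_++2nt$, and $\tilde u:=(4\pi et)^{-n/2}e^{w/t}$ is an upper barrier for $\hat u$. At the point of contact $\square w=0$, and $\cC\tilde u=0$ by (1.3). This proves the two inequalities.

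Let $M$ be closed. The barriers make $\hat u$ upper semicontinuous, so by (b) it is continuous. Given $0<t_1<t_2\le t^*$, let $u>0$ solve $\cC u=0$ on $M\times[t_1,t_2)$ with continuous final value $\hat u(\cdot,t_2)$. For $\e>0$ let $m>0$ be the minimum of $e^{-\e t}\hat u/u$ on $M\times[t_1,t_2]$.

Suppose the minimum is attained at $(y,t_0)$ with $t_0<t_2$, and take the barrier $\tilde u$ there. Then $\psi:=\tilde u-me^{\e t}u$ vanishes at $(y,t_0)$ and is nonnegative nearby for $t\ge t_0$. This forces $\cC\psi\ge0$ at that point, whereas $\cC\psi=-\e me^{\e t_0}u<0$. So $m=e^{-\e t_2}$, and letting $\e\to0$ yields $\hat u\ge u$. Since the mass of $u$ is conserved,
$$
\theta_+(t_1)\ge\int_Mu(\cdot,t_1)\,dv=\int_Mu(\cdot,t_2)\,dv=\theta_+(t_2).\qed
$$
\enddemo

\demo{Remark}
The identity also settles the equality case. If $\theta_+(t_1)=\theta_+(t_2)$, then $\hat u=u$ on $M\times(t_1,t_2)$. There $w_+$ is smooth and has the same first derivatives as its barriers, so $H=0$ for $w=w_+$. Then $b=0$ by (1.3), and $E=0$ by (1.1). This is the expander equation with potential $-\ell_+$ and birth time $0$. Its trace is $\D w_+=tR+n/2$. For a closed flow which is smooth at $t=0$, the maximum principle gives $R>-n/2t$, so this cannot occur and $\theta_+$ is strictly decreasing.
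\enddemo

\demo{Remark}
The fields $Y$ are Perelman's test fields \cite{P, \S7}, also used in \cite{FIN}, and (2.1) is the Weierstrass excess familiar from the calculus of variations. Applying Bochner's formula to a solution of a Hamilton--Jacobi equation is the classical proof of Laplacian comparison \cite{W, \S2}, and it underlies the Eulerian calculations of \cite{L}. The difference here is that $w$ does not solve the equation $H=0$. Its error (2.1) contributes exactly the square in (1.1). For this reason the paths $\gamma_a$ need not be geodesics, and it never matters where $L_+$ is smooth.
\enddemo

\Refs
\widestnumber\key{BGH}

\ref\key BGH\by G. Buttazzo, M. Giaquinta and S. Hildebrandt\book One-dimensional Variational Problems\publ Oxford University Press\yr 1998\endref

\ref\key Ca\by E. Calabi\paper An extension of E. Hopf's maximum principle with an application to Riemannian geometry\jour Duke Math. J.\vol 25\yr 1958\pages 45--56\endref

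\ref\key C+\by B. Chow et al.\book The Ricci Flow: Techniques and Applications, Part I\publ Amer. Math. Soc.\yr 2007\endref

\ref\key FIN\by M. Feldman, T. Ilmanen and L. Ni\paper Entropy and reduced distance for Ricci expanders\jour J. Geom. Anal.\vol 15\yr 2005\pages 49--62\endref

\ref\key FH\by M. Flaim and E. Hupp\paper On a parabolic curvature lower bound generalizing Ricci flows\jour arXiv:2507.05032\endref

\ref\key GPT\by H. Guo, R. Philipowski and A. Thalmaier\paper Entropy and lowest eigenvalue on evolving manifolds\jour arXiv:1305.0472\endref

\ref\key H\by R. Hamilton\paper Three-manifolds with positive Ricci curvature\jour J. Differential Geom.\vol 17\yr 1982\pages 255--306\endref

\ref\key L\by J. Lott\paper Optimal transport and Perelman's reduced volume\jour Calc. Var. Partial Differential Equations\vol 36\yr 2009\pages 49--84\endref

\ref\key M\by R. M\"uller\paper Monotone volume formulas for geometric flows\jour J. Reine Angew. Math.\vol 643\yr 2010\pages 39--57\endref

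\ref\key P\by G. Perelman\paper The entropy formula for the Ricci flow and its geometric applications\jour arXiv:math/0211159\endref

\ref\key T\by P. Topping\paper $\Cal L$-optimal transportation for Ricci flow\jour J. Reine Angew. Math.\vol 636\yr 2009\pages 93--122\endref

\ref\key W\by G. Wei\paper Manifolds with a lower Ricci curvature bound\jour arXiv:math/0612107\endref

\endRefs
\enddocument
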